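\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Least terms and the diagonal splitting\\ of Kempf varieties}
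\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauritzen and Thomsen proved that a certain product of minors gives a
Frobenius splitting of $\SL_n/B\times\SL_n/B$ which has maximal
multiplicity along the diagonal and is compatible with $X\times X$ for
every Kempf variety $X$. We deduce all parts of their theorem from one
application of the pigeonhole principle. It shows that the least term
of the product of minors is the product of the variables, for every
ordering of the variables that respects their positions in the matrix.
We also shorten the passage from the splitting to Wahl's conjecture.
\end{abstract}

\section{Introduction}

In \cite{LMP}, Lakshmibai, Mehta and Parameswaran conjectured that for
a flag variety $X=G/P$ in characteristic $p>0$, some Frobenius
splitting of $X\times X$ vanishes along the diagonal to the largest
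order possible, namely $(p-1)\dim X$. Their motivation was Wahl's
conjecture, a theorem of Kumar \cite{Kumar} in characteristic zero,
which asserts that the Gaussian map
\begin{equation}\label{Gauss}
H^0(X\times X,\cI_\Delta\otimes(\cL_1\boxtimes\cL_2))\longrightarrow
H^0(X,\Omega^1_X\otimes\cL_1\otimes\cL_2)
\end{equation}
is onto when $\cL_1$ and $\cL_2$ are ample.

Such splittings were found for ordinary Grassmannians in \cite{MP},
for symplectic and orthogonal ones in \cite{LRS}, and in the minuscule
case in \cite{BL}. Lauritzen and Thomsen \cite[Theorem 5.3]{LT} settled
the case of $\SL_n$ with an explicit product $f$ of minors. They showed
moreover that their splitting is compatible with $X\times X$ for all
Kempf varieties $X$. Thomsen \cite{Thomsen} recovered this splitting
from tensor products of fundamental representations and extended it to
type $C$. Hague \cite{Hague} gave a representation theoretic criterion
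and applied it to $G_2$ for $p\geq 11$.

In this paper we give a simpler proof of the full theorem of Lauritzen
and Thomsen (Theorem \ref{main} below). On the big cell, the variables
of $f$ are entries of an $n\times 2n$ matrix. Order them in \emph{any}
way such that each variable comes after those to its southwest. Then
the lexicographically least term of $f$ is, up to sign, the product of
all the variables (Proposition \ref{key}). This gives the splitting,
and it gives the two remaining assertions as well.
\begin{itemize}
\item The equations of $X\times X$ are the first variables in one of
these orderings, and an initial segment of the variables always
generates a compatibly split ideal. This replaces the longest argument
in the proof in \cite{LT}, which reduces to rectangular Kempf varieties
and reaches them from the divisor of $f$ by an induction through
intersections and irreducible components.
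\item The polynomial $f$ is homogeneous in the equations of the
diagonal, so its multiplicity can be read off from its least term. No
multiplicities of individual minors have to be found and summed.
\end{itemize}
The only result on Frobenius splitting used in the proof is the local
formula of Mehta and Ramanathan. The only fact needed about line
bundles on $\SL_n/B$ is the weight of the canonical bundle.

The function $f$, its weight, its expression by smaller minors on the
big cell and the subtraction of paired columns all come from
\cite{LT}. The use of an extreme term to detect a splitting goes back
to the residual normal crossings of \cite{LMP} and was developed by
Knutson \cite{Knutson}. Term orders selecting the diagonal of a minor
are a standard tool \cite{BC}. Closest to our treatment of Kempf
varieties is an example of van der Kallen \cite[\S5]{vdK}. He points
out, for a generic $3\times3$ matrix, that residues can be taken in
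several orders and that the subvarieties met on the way are compatibly
split. What we add is that this freedom of ordering holds for $f$ and,
together with homogeneity, accounts for the whole theorem.

The last section (\S\ref{Wahl}) is not needed for Theorem \ref{main}.
It contains a short proof of the application to Gaussian maps
\cite[Theorem 6.1]{LT}.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic $p>0$.

\subsection{Frobenius splitting and multiplicity}\label{prelim}

Let $Y$ be a smooth irreducible variety with absolute Frobenius
morphism $F$. An $\cO_Y$-linear map $\sigma:F_*\cO_Y\to\cO_Y$ is a
\emph{Frobenius splitting} if $\sigma(1)=1$. It is \emph{compatible}
with a closed subvariety $W$ if $\sigma(\cI_W)\subset\cI_W$.

Suppose that $W$ is smooth and irreducible. The \emph{multiplicity}
along $W$ of a nonzero section of a line bundle $\cL$ is the largest
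$m$ for which it lies in $\cI_W^m\cL$. Membership in $\cI_W^m$ can be
tested on any open set meeting $W$, since $\cO_Y/\cI_W^m$ is filtered
by vector bundles on $W$. In particular, multiplicity and compatibility
can both be checked on such an open set.

Put $\one=(1,\dots,1)\in\NN^m$, and let $\Tr$ be the additive
endomorphism of $k[z_1,\dots,z_m]$ given for $\lambda\in k$ by
$$
\Tr(\lambda z^\alpha)=
\begin{cases}
\lambda^{1/p}z^\gamma&\text{if }\alpha=p\gamma+(p-1)\one
\text{ with }\gamma\in\NN^m,\\
0&\text{otherwise.}
\end{cases}
$$

\begin{Theorem}[{Mehta and Ramanathan \cite{MR}; see \cite[\S1.3]{BK}}]
\label{MR}
Sections of $\omega_Y^{1-p}$ correspond canonically to $\cO_Y$-linear
maps $F_*\cO_Y\to\cO_Y$. On an open subset isomorphic to affine space,
with coordinates $z_1,\dots,z_m$, the section
$\varphi\,(dz_1\wedge\dots\wedge dz_m)^{1-p}$ corresponds to
$v\mapsto\Tr(\varphi v)$.
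\end{Theorem}

A splitting has \emph{maximal multiplicity} along $W$ if its section
has multiplicity $(p-1)\operatorname{codim}W$ along $W$.

\subsection{Residual normal crossing}

Order exponents lexicographically: $\alpha<\beta$ if the first nonzero
entry of $\beta-\alpha$ is positive. The \emph{least term} of a nonzero
polynomial is its term of smallest exponent. The least term of a
product is the product of the least terms.

Following \cite{LMP}, a polynomial $f\in k[z_1,\dots,z_m]$ has
\emph{residual normal crossing} if $z_1$ divides $f$ and
$(f/z_1)|_{z_1=0}$ has residual normal crossing in $z_2,\dots,z_m$. For
$m=0$ the condition is $f\neq0$. Unwinding the recursion, this says
precisely that the least term of $f$ has exponent $\one$.

\begin{Lemma}\label{segment}
Suppose that $f\in k[z_1,\dots,z_m]$ has least term
$\pm z_1\cdots z_m$, and put $\sigma(v)=\Tr(f^{p-1}v)$. Then
$\sigma(1)$ has constant term $1$, and $\sigma$ preserves the ideal
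$(z_1,\dots,z_c)$ for every $c$.
\end{Lemma}

\begin{proof}
The least term of $f^{p-1}$ is $z^{(p-1)\one}$, which gives the first
claim. If $z^\gamma$ occurs in $\sigma(z^\beta)$, then
$p\gamma+(p-1)\one=\alpha+\beta$ for an exponent $\alpha$ of $f^{p-1}$.
As $\alpha\geq(p-1)\one$, we get $p\gamma\geq\beta$. So if the first
$c$ entries of $\gamma$ are zero, the same holds for $\beta$.
\end{proof}

\section{Group theory}\label{group}

Let $G=\SL_n(k)$ with $n\geq2$, let $B$ be the subgroup of upper
triangular matrices, and let $U^-$ be the subgroup of unipotent lower
triangular matrices. Put $N=n(n-1)/2$ and $Y=G/B\times G/B$. We write
points of $G\times G$ as $(g,h)$ with $g=(x_{rj})$ and $h=(y_{rj})$.
The big cell $Y_0=U^-\times U^-$ is an open affine space in $Y$, with
the $2N$ coordinates $x_{rj},y_{rj}$ for $r>j$.

For $b\in B$ let $\omega_j(b)=b_{11}\cdots b_{jj}$, so that
$\omega_0=\omega_n=1$, and let $\rho=\omega_1\cdots\omega_{n-1}$. The
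sections of $\omega_Y^{-1}$ are the functions $\varphi\in k[G\times G]$
with
\begin{equation}\label{weight}
\varphi(gb,hb')=\rho(b)^2\rho(b')^2\varphi(g,h)\qquad(b,b'\in B).
\end{equation}
This identification involves the choice of a scalar. The units on
$Y_0$ are constant, so we can and do choose it such that $\varphi$
restricts to the section $\varphi|_{Y_0}\,(dx\wedge dy)^{-1}$, where
$dx\wedge dy$ is the coordinate volume form. Reordering the coordinates
changes this form by a sign and leaves $(dx\wedge dy)^{1-p}$ unchanged.

\subsection{Kempf varieties}\label{Kempf}

Let $a_1\geq\dots\geq a_n=0$ be integers with $a_j\leq n-j$. The
equations
\begin{equation}\label{Keq}
x_{rj}=0\qquad(r>n-a_j)
\end{equation}
define a $B\times B$-stable subset of $G$. Its image $K(a)\subset G/B$
is a smooth Schubert variety, called a \emph{Kempf variety}
\cite{Kempf}. It meets $U^-$ in the coordinate subspace \eqref{Keq}.

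\section{Matrix calculations}

For $n\times n$ matrices $g$ and $h$ with columns $g_j$ and $h_j$, put
$$
L(g,h)=(g_1\ h_1\ g_2\ h_2\ \cdots\ g_n\ h_n),\qquad
M(g,h)=\begin{pmatrix}L(\bar g,0)\\ L(g,h)\end{pmatrix},
$$
where $\bar g$ is $g$ with its rows in reverse order. Moving the odd
columns to the front shows that $\det M(g,h)=\pm\det g\det h$. Let
$\delta_i$ be the minor on the last $i$ rows and the first $i$ columns.
The function of Lauritzen and Thomsen is
$$
\delta(M(g,h))=\prod_{i=1}^{2n-1}\delta_i(M(g,h)).
$$

\begin{Definition}
A \emph{staircase matrix} is an $n\times2n$ matrix $S=(z_{rc})$ in
which the entries with $c\leq2r-2$ are independent variables,
$z_{r,2r-1}=1$, and the remaining entries lie in $k$. For $-n<d<n$ put
$$
S_d=(z_{r,s+d})_{|d|<r,s\leq n},\qquad\text{and let}\qquad
\Pi(S)=\prod_{-n<d<n}\det S_d.
$$
A position $(r',c')\neq(r,c)$ is \emph{southwest} of $(r,c)$ if
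$r'\geq r$ and $c'\leq c$. Every entry southwest of a variable is again
a variable. An ordering of the variables is \emph{admissible} if each
variable comes after all those southwest of it.
\end{Definition}

For instance, any ordering by weakly increasing $c-r$ is admissible.

\begin{Proposition}\label{key}
For a staircase matrix $S$ and any admissible ordering, the least term
of $\Pi(S)$ is the product of all the variables.
\end{Proposition}

\begin{proof}
The diagonal entries of the matrices $S_d$ are the $z_{r,r+d}$ with
$|d|<r$. These are the $z_{rc}$ with $1\leq c\leq2r-1$, each taken
once, and their product is the product of all the variables. It
therefore suffices to show that the least term of $\det S_d$ is its
diagonal term $t$.

Let $t_w=\prod_r z_{r,w(r)+d}$ be nonzero, where $w\neq\mathrm{id}$ is
a permutation of $\{|d|+1,\dots,n\}$. Both $t$ and $t_w$ are
squarefree, and $t_w$ has a factor to the left of the diagonal, which
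is a variable. So there is a first variable $z$ dividing exactly one of
$t$ and $t_w$, and we must show that it divides $t_w$.

If not, then $z=z_{r,r+d}$ for some $r$ with $w(r)\neq r$. By the
pigeonhole principle there is an $s\geq r$ with $w(s)\leq r$. The
factor $z_{s,w(s)+d}$ of $t_w$ is then southwest of $z$. It is thus a
variable that precedes $z$ and divides $t_w$ but not $t$, a
contradiction.
\end{proof}

On the big cell $Y_0$, the matrix $L=L(g,h)$ is a staircase matrix, and
\begin{equation}\label{reduce}
\delta(M(g,h))=\pm\Pi(L).
\end{equation}
Indeed, for $d\leq0$ the lower left corner of $M(g,h)$ of size $n+d$ is
$L_d$. For $d>0$ this corner is
$$
\begin{pmatrix}M(g',h')&0\\ *&L_d\end{pmatrix},
$$
where $g'$ and $h'$ are the upper left $d\times d$ blocks of $g$ and
$h$, and $\det M(g',h')=\pm1$.

As in \cite{LT}, we write $V_i$ for the set of variables on the
diagonal of $L_{i-n}$, where $1\leq i\leq 2n-1$. These are the
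variables of $L$ in the positions $(r,c)$ with $c-r=i-n$.

\section{The diagonal splitting of $\SL_n/B\times\SL_n/B$}

The argument can be seen in full for $\SL_3$.

\begin{Example}
For $n=3$ we have
$$
L=\begin{pmatrix}
1&1&0&0&0&0\\
x_{21}&y_{21}&1&1&0&0\\
x_{31}&y_{31}&x_{32}&y_{32}&1&1
\end{pmatrix}.
$$
The two orderings
$$
x_{31},y_{31},x_{21},y_{21},x_{32},y_{32}\qquad\text{and}\qquad
x_{31},y_{31},x_{32},y_{32},x_{21},y_{21}
$$
are admissible. Their first four variables define $X\times X$ for
$X=K(2,0,0)$ and $X=K(1,1,0)$ respectively, so Lemma \ref{segment}
applies to both. With $u_{rj}=y_{rj}-x_{rj}$ one finds
$$
\Pi(L)=x_{31}\,(x_{21}u_{31}-x_{31}u_{21})\,(u_{21}x_{32}-u_{31})\,u_{32},
$$
which is homogeneous of degree $3$ in the equations $u_{rj}$ of the
diagonal.
\end{Example}

We now prove \cite[Theorem 5.3]{LT}, with slightly stronger forms of
its first two parts.

\begin{Theorem}\label{main}
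Let $f\in k[U^-\times U^-]$ be the restriction of $\delta(M(g,h))$.
\begin{enumerate}[(i)]
\item The polynomial $f$ has residual normal crossing for every
admissible ordering of the variables of $L(g,h)$. In particular this
holds for every ordering in which $V_i$ precedes $V_j$ whenever $i<j$.
\item In the coordinates $x_{rj}$ and $u_{rj}=y_{rj}-x_{rj}$, the
polynomial $f$ is homogeneous of degree $N=n(n-1)/2$ in the $u_{rj}$.
Hence it has multiplicity $N$ along the diagonal.
\item The function $\delta(M(g,h))^{p-1}$ is a section of
$\omega_Y^{1-p}$ defining a Frobenius splitting of
$Y=\SL_n/B\times\SL_n/B$. This splitting has maximal multiplicity along
the diagonal and is compatible with $X\times X$ for every Kempf variety
$X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By \eqref{reduce} and Proposition \ref{key}, the least term of $f$
is $\pm\prod_{r>j}x_{rj}y_{rj}$ for every admissible ordering.

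(ii) Put $u=h-g$. Subtracting each odd column from the next one turns
$L(g,h)$ into $L(g,u)$. This does not change $\det L_d$, because $L_d$
occupies consecutive columns starting with the odd column $|d|+d+1$.
Hence $f=\pm\Pi(L(g,u))$. The even columns of $L(g,u)$ contain only
zeros and variables $u_{rj}$, and the odd columns do not involve $u$.
So all its minors are homogeneous in $u$, and therefore so is $f$. But
$L(g,u)$ is again a staircase matrix. By Proposition \ref{key} the
monomial $\prod_{r>j}x_{rj}u_{rj}$ occurs in $f$, so the degree is $N$.

(iii) For $b,b'\in B$ we have $M(gb,hb')=M(g,h)\tilde b$, where
$\tilde b$ is the upper triangular matrix with $b$ in the odd rows and
columns, $b'$ in the even rows and columns, and zeros elsewhere. Thus
$\delta_i$ is multiplied by
$\omega_{\lceil i/2\rceil}(b)\,\omega_{\lfloor i/2\rfloor}(b')$. Taking
the product over $i$ gives \eqref{weight}, so $\delta(M(g,h))$ is a
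section of $\omega_Y^{-1}$.

By Theorem \ref{MR}, its $(p-1)$-th power defines a map
$\sigma:F_*\cO_Y\to\cO_Y$ which is $v\mapsto\Tr(f^{p-1}v)$ on $Y_0$.
The function $\sigma(1)$ is constant because $Y$ is projective and
irreducible, and it equals $1$ by Lemma \ref{segment}. So $\sigma$ is a
splitting. By (ii) its multiplicity along the diagonal is $(p-1)N$,
which is maximal.

Finally let $X=K(a)$. The ideal of $X\times X$ on $Y_0$ is generated by
the variables $x_{rj},y_{rj}$ with $r>n-a_j$. Since $a$ is weakly
decreasing, a variable southwest of one of these is again one of these.
List these variables first and the others afterwards, each group by
weakly increasing $c-r$. This ordering is admissible, so $\sigma$
preserves the ideal by Lemma \ref{segment}. By \S\ref{prelim}, $\sigma$
is compatible with $X\times X$.
\end{proof}

\begin{Remark}
The last paragraph applies without change to $K(a)\times K(a')$
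whenever $a_1\geq a'_1\geq a_2\geq a'_2\geq\cdots$.
\end{Remark}

Homogeneity also gives directly the algebraic form of maximal
multiplicity introduced in \cite{LT}.

\begin{Corollary}\label{algebraic}
Let $X$ be a Kempf variety and $\cI$ the ideal of the diagonal in
$X\times X$. The induced splitting $\sigma$ of $X\times X$ satisfies
\begin{equation}\label{max}
\sigma(\cI^{mp+1})\subset\cI^{m+1}\qquad\text{for all }m\geq0.
\end{equation}
\end{Corollary}

\begin{proof}
First let $X=G/B$. As $dx\wedge du=dx\wedge dy$, the formula
$\sigma(v)=\Tr(f^{p-1}v)$ also holds in the coordinates $x,u$. Since
$f^{p-1}$ is homogeneous of degree $(p-1)N$ in $u$, the map $\sigma$
sends degree $e$ in $u$ to degree $e/p$, and to zero if $p\nmid e$.
This proves \eqref{max} on $Y_0$, hence on $Y$ by \S\ref{prelim}. For
general $X$, the ideal $\cI$ is the image in $\cO_{X\times X}$ of the
ideal of the diagonal in $Y$.
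\end{proof}

\section{Wahl's conjecture for Kempf varieties}\label{Wahl}

The following is \cite[Theorem 6.1]{LT}. We keep the map to the
Grassmannian used in \cite{LMP,LT} and the description of its fibres
from \cite[Lemma 6.7]{LT}. The arguments on birationality, normality
and vanishing of cohomology are replaced by a standard fact
\cite[Lemma 1.4]{Keel} (see also \cite[Proposition 6.6]{Kollar}):
\begin{itemize}
\item[$(*)$] Let $\nu:D'\to D$ be a finite universal homeomorphism of
schemes of finite type over $k$, and $\cA$ a line bundle on $D$. For
every section $s$ of $\nu^*\cA$ there is a power $q$ of $p$ such that
$s^q$ is the pull-back of a section of $\cA^q$.
\end{itemize}
Since $k$ is algebraically closed, this applies to every finite
morphism that is bijective on closed points. By Stein factorization,
the conclusion therefore holds for every proper surjection with
connected fibres.

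\begin{Theorem}\label{gaussian}
Let $Z$ be a smooth irreducible projective variety and $\cI$ the ideal
of the diagonal $\Delta\subset Z\times Z$. Suppose that $Z\times Z$ has
a splitting $\sigma$ satisfying \eqref{max}. Let $\cL$ be a very ample
and $\cM_1,\cM_2$ globally generated line bundles on $Z$. For $j>0$ and
$\cN=(\cL^j\otimes\cM_1)\boxtimes(\cL^j\otimes\cM_2)$, the map
$$
H^0(Z\times Z,\cI^j\otimes\cN)\longrightarrow
H^0(Z,S^j\Omega^1_Z\otimes\cL^{2j}\otimes\cM_1\otimes\cM_2)
$$
is surjective.
\end{Theorem}

Let $\pi:W=\Bl_\Delta(Z\times Z)\to Z\times Z$ be the blow-up and $E$
its exceptional divisor, so that $\pi_*\cO_W(-mE)=\cI^m$ for $m\geq 0$.
The hypothesis in \cite{LT} is that $W$ is split compatibly with $E$.
Such a splitting maps $\cO_W(-(mp+1)E)$ into $\cO_W(-(m+1)E)$, so its
direct image satisfies \eqref{max}.

\begin{proof}
We may assume $\dim Z>0$. Let $s$ be a global section of
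$\cI^j/\cI^{j+1}\otimes\cN$. It suffices to find $q=p^e$ and
$t\in H^0(\cI^{jq}\otimes\cN^q)$ congruent to $s^q$ modulo
$\cI^{jq+1}$. Indeed, $\sigma^e$ induces a map $F^e_*\cN^q\to\cN$.
Locally $t=\tilde s^q+v$, where $\tilde s$ lifts $s$ and
$v\in\cI^{jq+1}\cN^q$. Then $\sigma^e(t)=\tilde s+\sigma^e(v)$ lifts
$s$, since $\sigma^e(v)\in\cI^{j+1}\cN$ by \eqref{max}. So we view $s$
as a section on $E$ of $\cA=\pi^*\cN(-jE)$, and show that some $s^q$
extends to $W$.

Embed $Z$ in $\PP(V)$ by $\cL$. The Pl\"ucker coordinates of the line
through two points generate $\cI\otimes(\cL\boxtimes\cL)$. They define
a morphism $\tau:W\to\Gr_2(V)$ with
$\tau^*\cO(1)=\pi^*(\cL\boxtimes\cL)(-E)$, and $(\pi,\tau)$ embeds $W$
in the variety of triples $(z_1,z_2,\ell)$ with $z_1,z_2\in Z\cap\ell$.
Let $\phi_i$ be the morphism to projective space given by $\cM_i$. Then
$\cA$ is the pull-back of an ample line bundle under
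$\Phi=(\tau,(\phi_1\times\phi_2)\circ\pi)$. If $\mu:W\to W'$ is the
first map in the Stein factorization of $\Phi$, we thus have
$\cA=\mu^*\cA'$ with $\cA'$ ample.

We claim that $E\to\mu(E)$ has connected fibres. The fibres of $\mu$
are the connected components of the fibres $\Phi^{-1}(\ell,v_1,v_2)$.
If $\ell\not\subset Z$, these components are points. If
$\ell\subset Z$, then $\tau^{-1}(\ell)=\ell\times\ell$ as a set, and
the fibre of $\Phi$ is the product of the two sets
$\ell\cap\phi_i^{-1}(v_i)$. Its components have the form
$C_1\times C_2$, where each $C_i$ is a point or $\ell$. Such a
component meets $E$ in a copy of $C_1\cap C_2$, which is empty or
connected. This proves the claim.

By $(*)$, some $s^q$ is the pull-back of a section of $(\cA')^q$ on
$\mu(E)$. After replacing $q$ by a larger power of $p$, this section
extends to $W'$ by Serre vanishing. Its pull-back to $W$ extends $s^q$.
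\end{proof}

\begin{Corollary}
The Gaussian map \eqref{Gauss} is surjective for every Kempf variety
$X$, including $\SL_n/B$, and all ample line bundles $\cL_1,\cL_2$ on
$X$.
\end{Corollary}

\begin{proof}
We argue as in \cite{LT}. An ample line bundle on a Schubert variety is
the restriction of an ample line bundle on $G/B$
\cite[Proposition 2.2.8]{Brion}. The latter is the tensor product of
the very ample line bundle attached to $\rho$ and a globally generated
one. Now apply Corollary \ref{algebraic} and Theorem \ref{gaussian}
with $j=1$.
\end{proof}

\end{document}
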